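\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\co}{{\mathrm{co}H}}
\newcommand{\tcan}{\widetilde{\mathsf{can}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{Principal comodule algebras and coverings of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Principal comodule algebras over a Hopf algebra $H$ with bijective antipode are noncommutative counterparts of principal bundles. It is known that the principality of $P$ can be checked on finitely many quotients $P/J_i$ with $\bigcap_iJ_i=0$. We remove both restrictions on the family. For every $H$, it suffices that in each non-zero quotient of $P$ some $J_i$ has a non-zero one-sided annihilator. If $H$ is co-Frobenius, or finitely generated with co-Frobenius Hopf coradical, it suffices that each prime ideal of $P$ contains some $J_i$. Furthermore, for $H$ of countable dimension with co-Frobenius Hopf coradical, we prove that this prime-ideal criterion is valid if and only if an injective hull of the trivial comodule lies in a finitely generated subalgebra of $H$. Finally, we show that the criterion fails for $SL_2$ in positive characteristic.
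\end{abstract}

\section{Introduction}

Many quantum principal bundles are constructed by gluing, so one needs to know when principality passes from the pieces to the whole. Hajac, Kr\"ahmer, Matthes and Zieli\'nski proved that it does for finitely many comodule-algebra surjections $P\to P_i$ whose kernels $J_i$ intersect to zero \cite[Theorem~3.3]{hkmz}. Hajac and Wagner extended the underlying pullback construction to diagrams with only one surjective map, and to coactions of coalgebras \cite{hw}. In both results, $P$ embeds in a finite product of pieces. Pointwise criteria are known in special situations, such as coactions of finite Hopf algebras on commutative algebras \cite[Proposition~4.5]{sk} and fields of actions of compact quantum groups \cite{bdh}.

Our purpose is to determine how little one has to ask of a covering. We allow infinitely many pieces, and we do not require them to separate the elements of $P$. The first result (Theorem~\ref{ann}) holds for all Hopf algebras with bijective antipode. Its only hypothesis is that, in every non-zero quotient of $P$, some $J_i$ has a non-zero left or right annihilator. This includes the theorem of \cite{hkmz}, and it shows that principality lifts along nilpotent and T-nilpotent ideals. For countable coverings of a central base, no weaker hypothesis works for all Hopf algebras (Proposition~\ref{sharp}).

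Geometry suggests a simpler statement. By Chevalley's theorem, a noetherian scheme is affine as soon as its reduced irreducible components are (see \cite{ry} for non-noetherian versions). One would therefore like principality to be detected by \emph{any} family of pieces that covers the prime spectrum of $P$. Our main result (Theorems~\ref{prime} and~\ref{class}) says when this is so. It is true for all co-Frobenius Hopf algebras, all finitely generated pointed Hopf algebras, and all linear algebraic groups in characteristic zero, with no finiteness assumption on $P$ or on the family. More precisely, among Hopf algebras of countable dimension with co-Frobenius Hopf coradical, it is true exactly for those in which an injective hull of the trivial comodule lies in a finitely generated subalgebra.

The statement is thus false for general Hopf algebras, and finite generation alone does not rescue it: we give a counterexample over $\cO(SL_2)$ in every positive characteristic. We do not obtain a characterisation for Hopf algebras whose Hopf coradical is not co-Frobenius, and our converse is proved only in countable dimension.

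Instead of gluing strong connections, we use Schneider's description of principality \cite{sc} and Doi's total integrals \cite{do}. The d\'evissage is modelled on the usual proof of Chevalley's theorem. The passage to prime ideals follows the maximal-ideal method systematised in \cite{lr}, and Proposition~\ref{sharp} adapts a construction of Bass \cite{ba}.

In what follows, $k$ is a field and $H$ is a Hopf algebra over $k$ with bijective antipode $S$. Comodules are right $H$-comodules, with coaction $\delta(m)=m_{(0)}\otimes m_{(1)}$, and tensor products carry the diagonal coaction. Ideals are two-sided, and an $H$-ideal is an ideal that is a subcomodule. Algebras are unital, and the zero algebra counts as principal.

\section{Background}

\subsection{Hopf modules}

A right (left) Hopf module over a comodule algebra $P$ is a comodule with a colinear right (left) action of $P$. We mean right ones unless stated otherwise. If $V$ is a comodule and $M$ is a Hopf module, then $V\otimes M$ is a Hopf module, with $P$ acting on $M$. Morphisms $V\otimes P\to M$ correspond to colinear maps $V\to M$. Hence every Hopf module is a quotient of a direct sum of modules $V\otimes P$ with $\dim V<\infty$.

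The word \emph{injective} always refers to the comodule structure. Recall that direct sums of injective comodules are injective, that $M\otimes H$ and $H\otimes M$ are injective for every comodule $M$, and that injectivity can be tested on inclusions of finite-dimensional comodules. We need the following form of Doi's theorem \cite{do}.

\begin{lemma}\label{doi}
For a comodule algebra $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is injective.
\item Every finite-dimensional subcomodule $V\subseteq H$ containing $1$ admits a unital colinear map $V\to P$.
\item All left and all right Hopf modules over $P$ are injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Only (2)$\Rightarrow$(3) needs an argument. Let $X\subseteq Y$ be finite-dimensional comodules, and let $f$ be a colinear map from $X$ to a right Hopf module $M$. The map $x\mapsto f(x)\otimes1$ extends to a colinear map $Y\to M\otimes H$. Its image lies in $M\otimes V$ for some $V$ as in (2). If $\phi:V\to P$ is unital and colinear, then composing with $m\otimes v\mapsto m\phi(v)$ gives an extension of $f$. For left modules, use $H\otimes M$.
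\end{proof}

In particular, if $P$ is injective, coinvariant elements lift along all surjections of Hopf modules.

\subsection{Principal comodule algebras}

Consider the map
$$
\tcan:P\otimes P\longrightarrow P\otimes H,\qquad p\otimes q\longmapsto pq_{(0)}\otimes q_{(1)}.
$$
One calls $P$ \emph{principal} if $\tcan$ induces a bijection $P\otimes_{P^\co}P\to P\otimes H$ and $P$ is equivariantly projective over $P^\co$. By \cite{ss}, the second condition can be replaced by faithful flatness. Thus \cite[Theorem~I]{sc} gives:

\begin{thm}[Schneider]\label{schneider}
A comodule algebra $P$ is principal if and only if $P$ is injective and $\tcan$ is surjective. In this case, $M=M^\co P$ for every Hopf module $M$.
\end{thm}

Both conditions pass along morphisms of comodule algebras. Hence a comodule algebra that receives a morphism from a principal one, for instance from $H$, is principal.

\subsection{Three kinds of coverings}

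\begin{dfn}
Let $\{P\to P_i\}_i$ be an arbitrary family of algebra surjections with kernels $J_i$. We call it
\begin{enumerate}
\item an \emph{annihilator covering} if for every proper ideal $K$ of $P$ there are an index $i$ and an element $p\notin K$ such that $pJ_i\subseteq K$ or $J_ip\subseteq K$;
\item a \emph{prime covering} if every prime ideal of $P$ contains some $J_i$;
\item a \emph{primitive covering} if every simple right $P$-module is annihilated by some $J_i$.
\end{enumerate}
\end{dfn}

Taking $K$ prime shows that (1) implies (2), and (2) implies (3) because primitive ideals are prime. A finite family is a prime (primitive) covering exactly when $\bigcap_iJ_i$ lies in the prime (Jacobson) radical. Coverings of comodule algebras are understood to consist of colinear maps.

\subsection{Two conditions on the Hopf algebra}

A Hopf algebra is \emph{co-Frobenius} if the injective hull of the trivial comodule is finite dimensional. The \emph{Hopf coradical} $H_{[0]}$ is the subalgebra generated by the coradical. It is a Hopf subalgebra, and it is co-Frobenius whenever $H$ is (see \cite{ac}). We shall use the following conditions:
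\begin{itemize}
\item[(C)] $H_{[0]}$ is co-Frobenius.
\item[(F)] There is a unital colinear map $\varphi:H\to H$ whose image lies in a finitely generated subalgebra.
\end{itemize}
An injective hull of $k1$ in $H$ is a direct summand on which every unital colinear map is one-to-one. So (F) says that some injective hull of $k1$ in $H$ lies in a finitely generated subalgebra.

Co-Frobenius Hopf algebras satisfy both conditions, and finitely generated ones satisfy (F). Condition (C) holds whenever the coradical is a subalgebra. This is the case for pointed Hopf algebras and for commutative Hopf algebras in characteristic zero.

\section{Principality and annihilator coverings}

We first show that injectivity is the only obstacle to checking principality on simple modules.

\begin{lemma}\label{prim}
Let $\{P\to P_i\}_i$ be a primitive covering by principal comodule algebras. If $P$ is injective, then $P$ is principal.
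\end{lemma}
\begin{proof}
Let $V$ be a finite-dimensional comodule, and put $M:=V\otimes P$ and $N:=M/M^\co P$. By Theorem~\ref{schneider}, the Hopf module $N/NJ_i$ over $P_i$ is generated by its coinvariants. These lift to $M^\co$, so they vanish. Hence $N=NJ_i$ for all $i$. A simple quotient of the $P$-module $N$ would be annihilated by some $J_i$, which is therefore impossible. As $N$ is finitely generated, $N=0$.

It follows that every Hopf module is generated by its coinvariants. Apply this to $P\otimes H$ with the coaction $\id\otimes\Delta$ and the action $(p\otimes h)q=pq_{(0)}\otimes hq_{(1)}$. Its coinvariants are $P\otimes1$, and they generate the image of $\tcan$. So $\tcan$ is surjective, and Theorem~\ref{schneider} applies.
\end{proof}

\begin{lemma}\label{costable}
The left and the right annihilator of an $H$-ideal $J$ are $H$-ideals.
\end{lemma}
\begin{proof}
Both are ideals. For $j\in J$ and any $x$, we have
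\begin{align*}
x_{(0)}j\otimes x_{(1)}&=\delta(xj_{(0)})\,(1\otimes S(j_{(1)})),\\
jx_{(0)}\otimes x_{(1)}&=(1\otimes S^{-1}(j_{(1)}))\,\delta(j_{(0)}x).
\end{align*}
The first expression vanishes if $xJ=0$, and the second if $Jx=0$.
\end{proof}

Now let $\{P\to P_i\}_i$ be an annihilator covering by principal comodule algebras. We define a chain of $H$-ideals $K_\alpha$, indexed by ordinals, starting from $K_0=0$ and taking unions at limit ordinals. If $K_\alpha\neq P$, then the image of some $J_i$ in $P/K_\alpha$ has a non-zero left or right annihilator. Let $K_{\alpha+1}/K_\alpha$ be this annihilator. By Lemma~\ref{costable}, it is a right or left Hopf module over $P_i$, so it is injective by Lemma~\ref{doi}. By transfinite induction, each inclusion $K_\alpha\subseteq K_{\alpha+1}$ splits colinearly, and each $K_\alpha$ is a direct sum of injective comodules. The chain reaches $P$, so $P$ is injective, and Lemma~\ref{prim} shows that it is principal. Since quotients of principal comodule algebras are principal, we arrive at:

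\begin{thm}\label{ann}
Let $H$ be any Hopf algebra with bijective antipode, and let $\{P\to P_i\}_i$ be an annihilator covering of an $H$-comodule algebra. Then $P$ is principal if and only if every $P_i$ is principal.
\end{thm}

Recall that an ideal $J$ is \emph{T-nilpotent} if, for every sequence $(a_n)$ in $J$, some product $a_1\cdots a_n$ vanishes. The mirror-image condition works equally well below.

\begin{cor}
The conclusion of Theorem~\ref{ann} holds in each of the following cases:
\begin{enumerate}
\item Some finite product of kernels is T-nilpotent, e.g., zero.
\item The family is a prime covering, and $P$ satisfies the ascending chain condition on ideals.
\item The family is a primitive covering, and $H$ is cosemisimple.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $J=J_{i_1}\cdots J_{i_m}$ be T-nilpotent and let $K$ be a proper ideal. There is $p\notin K$ with $pJ\subseteq K$, for otherwise we could choose $a_n\in J$ recursively with $a_1\cdots a_n\notin K$. Take the least $l$ such that $pJ_{i_1}\cdots J_{i_l}\subseteq K$. Then some $q\notin K$ satisfies $qJ_{i_l}\subseteq K$, so we have an annihilator covering.

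(2) Under the chain condition, a finite product of prime ideals is zero, so (1) applies.

(3) All comodules are injective, so Lemma~\ref{prim} applies.
\end{proof}

\begin{rem}\rm
The same method recovers the comodule-algebra case of \cite{hw}. Let $P=P_1\times_{P_{12}}P_2$, with $P_1$ and $P_2$ principal and $P_1\to P_{12}$ surjective. Then $P_2=P/J$, where $J$ is also an $H$-ideal of $P_1$. Hence $J$, $P/J$ and $P$ are injective. The module $N$ in the proof of Lemma~\ref{prim} satisfies $N=NJ$ and $N^\co=0$. Since $N\otimes J$ is a Hopf module over $P_1$, we have $(N\otimes J)J=(N\otimes J)^\co J$. Applying the action map gives $N=NJ^2\subseteq N^\co J=0$, so $P$ is principal.
\end{rem}

\section{Coverings and prime ideals}

In this section, we decide when prime coverings suffice. The positive result rests on expressing injectivity by finitely many equations.

\subsection{A finite test}

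Let $Q$ be a comodule algebra. Call an inclusion $U\subseteq V$ of finite-dimensional comodules \emph{$Q$-split} if $U\otimes Q$ is a direct summand of the Hopf module $V\otimes Q$. Equivalently, the map $U\to U\otimes Q$, $u\mapsto u\otimes1$, extends colinearly to $V$. Call $V$ \emph{$Q$-semisimple} if all inclusions $U\subseteq V$ are $Q$-split. This property clearly passes to quotients of $V$.

\begin{lemma}\label{ext}
If $V'\subseteq V$ is $Q$-split, and $V'$ and $V/V'$ are $Q$-semisimple, then $V$ is $Q$-semisimple.
\end{lemma}
\begin{proof}
Let $U\subseteq V$ and $U':=U\cap V'$. Then $U'\subseteq V$ is $Q$-split, being a composite of two $Q$-split inclusions. The composite $U/U'\to V/U'\to V/V'$ is one-to-one, hence $Q$-split, so $U/U'\subseteq V/U'$ is $Q$-split. These two facts show that $U\otimes Q$ is a direct summand of $V\otimes Q$.
\end{proof}

Assume (C) and (F), and fix the following data. Let $E\subseteq H_{[0]}$ be an injective hull of $k1$ in the category of $H_{[0]}$-comodules; it is finite dimensional. Let $W\subseteq H$ be a finite-dimensional subcomodule such that $1\in W$ and $\varphi(H)\subseteq\bigcup_nW^n$. Let $0=W_0\subset\dots\subset W_r=W$ be a composition series. Its factors are simple, so they are $H_{[0]}$-comodules. We call $Q$ \emph{admissible} if
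\begin{itemize}
\item[(a)] the inclusions $k1\subseteq E$ and $W_{j-1}\subset W_j$ are $Q$-split, and
\item[(b)] the Hopf module $W\otimes Q$ is a direct summand of $Q^m$ for some $m$.
\end{itemize}

\begin{lemma}\label{test}
A comodule algebra $Q$ is admissible if and only if $Q$ is injective and $W\otimes Q$ is generated by its coinvariants.
\end{lemma}
\begin{proof}
If $Q$ is injective, then so is every $U\otimes Q$, which gives (a). If also $W\otimes Q$ is generated by coinvariants, there is a surjection $Q^m\to W\otimes Q$. Its kernel is injective, so the map $W\to W\otimes Q$ lifts colinearly to $Q^m$. This gives (b).

Conversely, let $Q$ be admissible. By (b), $W\otimes Q$ is generated by coinvariants. To prove injectivity, we claim that $X\otimes W^{\otimes n}$ is $Q$-semisimple for all $n\geq0$ and all finite-dimensional $H_{[0]}$-comodules $X$.

Let $n=0$ and $U\subseteq X$. Since $E$ is a direct summand of $H_{[0]}$, condition (a) gives a unital colinear map $\psi:H_{[0]}\to Q$. The map $u\mapsto u\otimes1$ extends to $X\to U\otimes H_{[0]}$, because the target is an injective $H_{[0]}$-comodule. Composing with $\id\otimes\psi$ shows that $U\subseteq X$ is $Q$-split.

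Suppose the claim holds for $n$. By (b), $M:=W^{\otimes n}\otimes Q$ is a direct summand of some $Q^l$. So $W_{j-1}\otimes M\to W_j\otimes M$ is a direct summand of a split monomorphism, and hence splits. Therefore
$$
X\otimes W_{j-1}\otimes W^{\otimes n}\subseteq X\otimes W_j\otimes W^{\otimes n}
$$
is $Q$-split. The quotient is $(X\otimes W_j/W_{j-1})\otimes W^{\otimes n}$, which is $Q$-semisimple by assumption. Lemma~\ref{ext} and induction on $j$ prove the claim for $n+1$.

Now $W^n\subseteq H$ is a quotient of $W^{\otimes n}$, so $k1\subseteq W^n$ is $Q$-split. In other words, there is a unital colinear map $W^n\to Q$. As $\varphi$ maps each finite-dimensional subcomodule of $H$ into some $W^n$, Lemma~\ref{doi} shows that $Q$ is injective.
\end{proof}

\begin{lemma}\label{family}
Let $\mathcal A$ be the set of $H$-ideals $J$ of a comodule algebra $P$ such that $P/J$ is admissible. Then:
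\begin{enumerate}
\item If $J,J'\in\mathcal A$, then $JJ'\in\mathcal A$.
\item Every member of $\mathcal A$ contains a member that is finitely generated as an ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use Lemma~\ref{test}. Put $Q:=P/JJ'$. The comodule $J/JJ'$ is a Hopf module over $P/J'$, so it is injective. As $P/J$ is injective too, so is $Q$. Put $M:=W\otimes Q$ and $N:=M/M^\co Q$. The module $M/MJ=W\otimes P/J$ is generated by coinvariants, and these lift to $M$. Hence $N=NJ$, and likewise $N=NJ'$. Thus $N=NJJ'=0$.

(2) The admissibility of $Q=P/J$ is witnessed by linear maps
$$
E\to Q,\qquad W_j\to W_{j-1}\otimes Q,\qquad W\to Q^m,\qquad k^m\to W\otimes Q.
$$
They satisfy finitely many equations, which express their colinearity and the splitting properties. Lift these maps linearly to $P$. The equations then hold modulo finitely many elements of $J$. These elements lie in a finite-dimensional subcomodule of $J$, and the ideal it generates belongs to $\mathcal A$.
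\end{proof}

Let $\{P\to P_i\}_i$ be a prime covering by principal comodule algebras. By Theorem~\ref{schneider} and Lemma~\ref{test}, all $J_i$ belong to $\mathcal A$. Suppose that $0\notin\mathcal A$. By Lemma~\ref{family}(2) and Zorn's lemma, there is an ideal $\fp$ that is maximal among the ideals containing no member of $\mathcal A$. It is proper, because $P\in\mathcal A$. Two ideals strictly larger than $\fp$ contain members of $\mathcal A$, and so does their product by Lemma~\ref{family}(1). Hence $\fp$ is prime. But then it contains some $J_i$, a contradiction. So $P$ is admissible, hence injective, hence principal by Lemma~\ref{prim}. This establishes:

\begin{thm}\label{prime}
Let $H$ satisfy {\rm(C)} and {\rm(F)}, and let $\{P\to P_i\}_i$ be a prime covering of an $H$-comodule algebra. Then $P$ is principal if and only if every $P_i$ is principal.
\end{thm}

\begin{cor}
Let $H$ be co-Frobenius, or finitely generated with co-Frobenius Hopf coradical. For an ideal $\fp$ of a comodule algebra $P$, let $\fp_H$ be the largest $H$-ideal contained in $\fp$. Then $P$ is principal if and only if $P/\fp_H$ is principal for every prime ideal $\fp$.
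\end{cor}

\subsection{The converse}

Now assume that $H$ has countable dimension and does not satisfy (F). Condition (C) is not needed here. We construct a non-principal comodule algebra with a prime covering by a single principal piece.

\begin{lemma}\label{deep}
For every finitely generated subalgebra $L\subseteq H$, there are a finite-dimensional comodule $Z$ and a colinear surjection $\tau:Z\to k$ that vanishes on $\{z\in Z\mid\delta(z)\in Z\otimes L\}$.
\end{lemma}
\begin{proof}
Write $H$ as the union of finite-dimensional subcomodules $V_1\subseteq V_2\subseteq\cdots$ containing $1$. Each $V_n^*$ is a comodule via $f_{(0)}(v)f_{(1)}=f(v_{(1)})S(v_{(2)})$, and $f\mapsto f(1)$ is a colinear surjection. If the lemma fails, all the affine spaces
$$
F_n:=\{f\in V_n^*\mid f(1)=1,\ \delta(f)\in V_n^*\otimes L\}
$$
are non-empty. They form an inverse system under restriction. For each $n$, the images of the later spaces in $F_n$ stabilise, for reasons of dimension. So the inverse limit contains some $f\in H^*$. Then $h\mapsto f(h_{(1)})h_{(2)}$ is unital and colinear, with values in the finitely generated subalgebra $S^{-1}(L)$. This contradicts the failure of (F).
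\end{proof}

As (F) fails, the comodule $k$ is not injective. By Lemma~\ref{doi}, there is a finite-dimensional subcomodule $X\subseteq H$ containing $1$ with no unital colinear map to $k$. Write $H$ as the union of finitely generated subbialgebras $A_1\subseteq A_2\subseteq\cdots$ containing $X$.

We choose pairs $(Z_n,\tau_n)$ recursively. Let $L_n$ be a finitely generated subbialgebra containing $A_n$ and the matrix coefficients of $Z_1,\dots,Z_{n-1}$. Let $L_n'$ be the subalgebra generated by $L_n$, $S(L_n)$ and $S^{-1}(L_n)$, and obtain $(Z_n,\tau_n)$ by applying Lemma~\ref{deep} to $L_n'$. Put $R_n:=\ker\tau_n$ and pick $z_n\in Z_n$ with $\tau_n(z_n)=1$. Then $\delta(z_n)=z_n\otimes1+\zeta_n$ with $\zeta_n\in R_n\otimes H$.

Let $\widetilde C$ be the free product of all the algebras $A_n$ and all the tensor algebras $T(Z_n)$. It is a comodule algebra. Let $C_n\subseteq\widetilde C$ be generated by the factors $A_m$ and the spaces $R_m$ with $m\leq n$. Give
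$$
\Lambda:=k[e_1,e_2,\dots]/(e_1^2,e_2^2,\dots)
$$
the trivial coaction, and let $\Lambda_n$ be generated by $e_1,\dots,e_n$. Let $\partial_n$ be the derivation of $\widetilde C$ that equals $a\mapsto z_na-az_n$ on the factor $A_n$ and vanishes on all other factors. Then $\theta_n:=\id+e_n\partial_n$ is an automorphism of $\Lambda\otimes\widetilde C$, which conjugates $A_n$ by $1+e_nz_n$. Define
$$
P^{(n)}:=\theta_1\cdots\theta_n(\Lambda_n\otimes C_n),\qquad P:=\bigcup_nP^{(n)}.
$$
The algebra $P^{(n)}$ is generated by the $e_m$, $R_m$ and $\theta_m(A_m)$ with $m\leq n$. It is a subcomodule of $\Lambda\otimes\widetilde C$, because
\begin{equation}\label{twist}
\delta(\theta_m(a))=(1+e_m\zeta_m)\,(\theta_m(a_{(1)})\otimes a_{(2)})\,(1-e_m\zeta_m),\qquad a\in A_m.
\end{equation}
Let $N$ be the ideal of $P$ generated by the $e_m$.

\begin{lemma}\label{counter}
The comodule algebra $P/N$ is principal, but $P$ is not injective.
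\end{lemma}
\begin{proof}
By \eqref{twist}, $\theta_m$ induces a colinear algebra map $j_m:A_m\to P/N$. Hence $P/N$ is injective by Lemma~\ref{doi}. For $h\in H$ and large $m$, we have $\tcan(j_m(S(h_{(1)}))\otimes j_m(h_{(2)}))=1\otimes h$. So $P/N$ is principal.

Suppose that $P$ is injective. Then there is a unital colinear map $\phi:X\to P^{(n)}$ for some $n$. Take $n$ minimal; as $P^{(0)}=k$, we have $n\geq1$. Write $\phi=\theta'\theta_n\psi$, where $\theta':=\theta_1\cdots\theta_{n-1}$ and $\psi:X\to\Lambda_n\otimes C_n$ is linear. Bigrade $\Lambda\otimes\widetilde C$ by the degree in $e_n$ and the degree in $Z_n$. The coaction and $\theta'$ preserve this bigrading. Hence the components
$$
\phi_{00}=\theta'\psi_{00},\qquad \phi_{11}=\theta'(\psi_{11}+e_n\partial_n\psi_{00})
$$
are colinear. Note that $\psi_{00}$ takes values in $\Lambda_{n-1}\otimes(C_{n-1}*A_n)$.

Let $D\subseteq\widetilde C$ be generated by the factors $A_1,\dots,A_n$ and by $Z_1,\dots,Z_{n-1}$, so that $\delta(D)\subseteq D\otimes L_n$. A value $x$ of $\phi_{11}$ lies in $e_n\Lambda_{n-1}\otimes D\otimes Z_n\otimes D$, and the $H$-leg of $\delta(x)$ lies in $L_n$. Apply to $\delta(x)$ the $\Lambda_{n-1}$-linear map given by
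$$
c\otimes z\otimes c'\otimes h\longmapsto c_{(0)}\otimes z\otimes c'_{(0)}\otimes S(c_{(1)})\,h\,S^{-1}(c'_{(1)}).
$$
This map sends $\delta(c\otimes z\otimes c')$ to $c\otimes z_{(0)}\otimes c'\otimes z_{(1)}$. Hence coacting on the $Z_n$-factor of $x$ alone produces an $H$-leg in $L_n'$. By the choice of $\tau_n$,
$$
x\in e_n\Lambda_{n-1}\otimes D\otimes R_n\otimes D.
$$
This subspace is preserved by $\theta'^{-1}$ and contains the values of $\psi_{11}$. So it contains the values of $e_n\partial_n\psi_{00}$. But these lie in $e_n\Lambda_{n-1}\otimes D\otimes z_n\otimes D$, and therefore $\partial_n\psi_{00}=0$.

Finally, the kernel of $\partial_n$ on $C_{n-1}*A_n$ is $C_{n-1}$. Indeed, extend $1$ to bases of $C_{n-1}$ and $A_n$, and use the resulting basis of alternating words. The derivation sends a word to the signed sum of the words obtained by inserting $z_n$ just before or just after a letter from $A_n$. All the words that arise in this way are distinct, so only the words with no letter from $A_n$ contribute to the kernel. It follows that $\phi_{00}$ is a unital colinear map $X\to P^{(n-1)}$, contrary to the minimality of $n$.
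\end{proof}

The $e_m$ are central and have square zero, so $N$ lies in every prime ideal of $P$. Combining Lemma~\ref{counter} with Theorem~\ref{prime}, we obtain:

\begin{thm}\label{class}
Let $H$ be a Hopf algebra of countable dimension with bijective antipode and co-Frobenius Hopf coradical. The following are equivalent:
\begin{enumerate}
\item Every $H$-comodule algebra with a prime covering by principal comodule algebras is principal.
\item An $H$-comodule algebra $P$ is principal whenever $P/N$ is principal for an ideal $N$ generated by central coinvariant elements of square zero.
\item Some injective hull of $k1$ in $H$ lies in a finitely generated subalgebra.
\end{enumerate}
The implications {\rm(1)$\Rightarrow$(2)$\Rightarrow$(3)} hold without the assumption on the Hopf coradical.
\end{thm}

A connected Hopf algebra, such as an enveloping algebra, is itself the injective hull of $k1$. So in countable dimension it satisfies (1) if and only if it is finitely generated.

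\section{Examples}

We close with three constructions showing that the hypotheses of Theorems~\ref{ann} and~\ref{prime} are needed.

\subsection{Coverings of a central base}

Let $\{I_i\}_i$ be a non-empty family of ideals in a commutative algebra $A$. Consider the $H$-comodule algebras $P$ equipped with an algebra map from $A$ to the central coinvariant elements. We say that the family \emph{detects principality for $H$} if every such $P$ is principal whenever all the $P/I_iP$ are.

\begin{prop}\label{sharp}
\begin{enumerate}
\item If $H\neq k$ satisfies {\rm(C)} and {\rm(F)}, the family detects principality for $H$ if and only if $\{A\to A/I_i\}_i$ is a prime covering.
\item A countable family detects principality for all $H$ if and only if $\{A\to A/I_i\}_i$ is an annihilator covering.
\end{enumerate}
\end{prop}
\begin{proof}
Since $A$ acts centrally, either covering property passes from $\{A\to A/I_i\}_i$ to $\{P\to P/I_iP\}_i$. So the ``if'' parts follow from Theorems~\ref{prime} and~\ref{ann}.

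Suppose that a prime ideal $\fp$ of $A$ contains no $I_i$. Let $P$ be the fraction field of $A/\fp$ with the trivial coaction. It is not principal, while all the $P/I_iP$ are zero. This proves (1).

Suppose that a countable family is not an annihilator covering. Then there is a proper ideal $K$ such that $pI_i\not\subseteq K$ for all $p\notin K$ and all $i$. Take a sequence $(i_n)$ in which every index occurs infinitely often, and choose $a_n\in I_{i_n}$ recursively with $a_1\cdots a_n\notin K$. Let $H=k[t_1,t_2,\dots]$ with all $t_n$ primitive, and put
$$
P:=A[x_1,x_2,\dots],\qquad \delta(x_n):=x_n\otimes1+1\otimes t_n-a_n\otimes t_{n+1}.
$$
Modulo $I_i$, the sum $y_n:=x_n+a_nx_{n+1}+a_na_{n+1}x_{n+2}+\cdots$ is finite, and $\delta(y_n)=y_n\otimes1+1\otimes t_n$. So $t_n\mapsto y_n$ defines a morphism $H\to P/I_iP$, and $P/I_iP$ is principal.

If $P$ were injective, it would contain $y$ with $\delta(y)=y\otimes1+1\otimes t_1$. Setting all $x_n$ to zero in this equation and taking the terms linear in the $t_n$, we get $\sum_{n\leq m}c_n(t_n-a_nt_{n+1})=t_1$ with $c_n\in A$. Hence $c_1=1$, $c_{n+1}=a_nc_n$ for $n<m$, and $a_mc_m=0$. So $a_1\cdots a_m=0$, a contradiction.
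\end{proof}

\subsection{The group $SL_2$ in positive characteristic}

Let $k$ be algebraically closed of characteristic $p>0$, let $G=SL_2$, and let $H=\cO(G)$. This Hopf algebra is finitely generated, so it satisfies (F). We show that the conclusion of Theorem~\ref{prime} fails for it.

Let $\St_n$ be the Steinberg module, that is, the $(p^n-1)$-st symmetric power of $k^2$, and put $M_n:=\operatorname{End}(\St_n)$. We use two standard facts about a finite-dimensional $G$-module $Y$:
\begin{enumerate}
\item $Y^{G_r}=Y^G$ for large $r$, where $G_r$ is the $r$-th Frobenius kernel \cite[I.9.8]{ja}.
\item $H^1(G,Y\otimes M_n)=\operatorname{Ext}^1_G(\St_n,Y\otimes\St_n)=0$ for large $n$.
\end{enumerate}
For (2), recall that $\St_n$ is simple, and is both an induced module and a Weyl module. For large $n$, the tensor identity and Kempf's vanishing theorem filter $Y\otimes\St_n$ by induced modules. The group $\operatorname{Ext}^1$ from a Weyl module to an induced module vanishes \cite[II.4.13]{ja}.

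Put $X:=M_1$. Every $G$-map $X\to k$ is a multiple of the trace, and the identity has trace $p=0$. So there is no unital $G$-map $X\to k$. Starting from $C_0:=k$, we construct finite-dimensional comodule algebras $C_n=C_{n-1}\otimes Q_n$ that admit no unital $G$-map from $X$.

Choose $r$ as in (1) for $Y:=X^*\otimes C_{n-1}\otimes M_n\otimes M_n$. Let $Z$ be the $r$-th Frobenius twist of $M_1$, and let $\tau:Z\to k$ be the trace. It is surjective and vanishes on $Z^G=k1$. As $G_r$ acts trivially on $Z$,
\begin{equation}\label{kun}
(Y\otimes Z)^G=(Y^{G_r}\otimes Z)^G=Y^G\otimes Z^G\subseteq\ker(\id\otimes\tau).
\end{equation}
View $F:=M_n\otimes M_n\otimes Z$ as an $M_n$-bimodule via $a(x\otimes y\otimes z)b=ax\otimes yb\otimes z$. Make $M_n\oplus F$ an algebra with $F^2=0$, and put
$$
Q_n:=\{(a,f)\in M_n\oplus F\mid(\id\otimes\tau)(f)=1\otimes a-a\otimes1\}.
$$
Since $d:a\mapsto1\otimes a-a\otimes1$ is an equivariant derivation, $Q_n$ is a comodule subalgebra. It maps onto $M_n$ with kernel of square zero.

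Suppose that $(\phi_0,\phi_1):X\to C_{n-1}\otimes Q_n$ is a unital $G$-map. Then $\phi_1\in(Y\otimes Z)^G$, so \eqref{kun} gives $(\id\otimes d)\phi_0=0$. As $\ker d=k1$, the map $\phi_0$ takes values in $C_{n-1}$, which is impossible. This completes the recursion.

Next, let $\mathcal T$ be the algebra with generators $s_1,s_2,s_1^*,s_2^*$ and relations $s_i^*s_j=\delta_{ij}$. In terms of the coordinates $u_{ij}$ on $G$, define a coaction by
$$
\delta(s_j)=\sum_ls_l\otimes u_{lj},\qquad \delta(s_i^*)=\sum_ls_l^*\otimes S(u_{il}).
$$
Then $\tcan(s_i^*\otimes s_j)=1\otimes u_{ij}$. The elements $h$ with $1\otimes h$ in the image of $\tcan$ form a subalgebra, so $\tcan$ is surjective for $\mathcal T$. The words $s_{i_1}\cdots s_{i_m}s_{j_1}^*\cdots s_{j_l}^*$ form a basis of $\mathcal T$, and the non-empty ones span a subcomodule. Hence there is a unital $G$-map $\mathcal T\to k$.

Now put $P:=\mathcal T\otimes\bigcup_nC_n$. A unital $G$-map $X\to P$ would yield one from $X$ to some $C_n$, so $P$ is not injective. Let $N$ be the ideal generated by the kernels of the maps $Q_n\to M_n$. It is a sum of ideals of square zero, so it lies in every prime ideal. For the quotient
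$$
P/N=\mathcal T\otimes M_1\otimes M_2\otimes\cdots,
$$
the map $\tcan$ is surjective. If $V\subseteq H$ is a finite-dimensional subcomodule containing $1$, then $\operatorname{Ext}^1_G(V/k1,M_n)=0$ for large $n$ by (2). So there is a unital $G$-map $V\to M_n$, and $P/N$ is injective by Lemma~\ref{doi}. Thus $P/N$ is principal, while $P$ is not. Together with Theorem~\ref{prime}, this gives:

\begin{prop}
Over an algebraically closed field, prime coverings detect the principality of all $\cO(SL_2)$-comodule algebras if and only if the characteristic is zero.
\end{prop}

\subsection{The punctured plane}

A classical example shows that Theorem~\ref{prime} does not extend to primitive coverings. Let $k$ be algebraically closed, let $H=k[t]$ with $t$ primitive, and let $P=k[a,b,c,d]/(ad-bc-1)$. Declare $a$ and $c$ coinvariant, and put
$$
\delta(b)=b\otimes1+a\otimes t,\qquad \delta(d)=d\otimes1+c\otimes t.
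$$
The ideals $(a-\alpha,c-\gamma)$ with $(\alpha,\gamma)\in k^2\setminus\{0\}$ define a primitive covering. Each piece is principal, since $t\mapsto b/\alpha$ or $t\mapsto d/\gamma$ defines a morphism into it from $H$. However, $P^\co=k[a,c]$ and $aP+cP=P$. So $P$ is not faithfully flat over $P^\co$, and is not principal.

\end{document}
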